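\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\wid}{w}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Bowl solitons without symmetry]{Bowl solitons for anisotropic and crystalline mean curvature flow without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct entire, convex and coercive translators for the anisotropic mean curvature flow in $\R^{N+1}$, $N\ge2$, for every regular anisotropy and every mobility. For smooth data in $\R^3$ we prove that the entire translator is unique up to translations, with no assumption of symmetry, convexity or growth. For arbitrary, possibly crystalline, norms on $\R^3$ we characterize when limits of smooth translators yield a bowl with quadratic growth. This is always the case for the natural mobility.
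\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\phi$ and $\psi$ be norms on $\R^{N+1}$, the surface tension and the mobility. A family of sets with outer normal $\nu$ moves by anisotropic mean curvature if its normal velocity equals
\begin{equation}\label{mcf}
-\psi(\nu)H_\phi,\qquad H_\phi=\dv_\tau\nabla\phi(\nu).
\end{equation}
The epigraph of $u:\R^N\to\R$ moves upwards with unit speed exactly when
\begin{equation}\label{trans}
\dv\big(\nabla_x\phi(\nabla u,-1)\big)=\frac1{\psi(\nabla u,-1)}.
\end{equation}
Any other nonzero speed reduces to this one by a dilation.

\begin{definition}
An \emph{entire translator} is a solution of \eqref{trans} on $\R^N$. A \emph{bowl soliton} is a convex entire translator such that $u(x)\to+\infty$ as $|x|\to\infty$.
\end{definition}

In the isotropic case there is a radial bowl for every $N\ge2$ \cite{aw}. Wang \cite{w} showed that it is the only convex entire translator for $N=2$, and found nonradial ones for $N\ge3$; see also \cite{himw}. Spruck and Xiao \cite{sx} proved that for $N=2$ convexity is automatic. It fails for $N\ge8$, by a recent result of D\'avila, del Pino and Wei \cite{dpw}.

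In the anisotropic case, translating curves are described in \cite{ckn,br}, and translators with prescribed boundary data are used in \cite{adms} to approximate the flow. The only anisotropic bowls that we know of are those of Cesaroni, Kr\"oner and Novaga \cite[Theorem 4.3]{ckn}. They assume the cylindrical symmetry
\begin{equation}\label{cil}
\phi(x,z)=F(\xi(x),|z|),\qquad\psi(x,z)=G(\xi(x),|z|),
\end{equation}
which turns \eqref{trans} into an ordinary differential equation, and their uniqueness proof compares solutions of that equation.

Here we remove \eqref{cil}. After some barrier estimates in Section \ref{sthin}, we prove in Section \ref{sex} that \emph{a bowl soliton exists for every $N\ge2$, every regular $\phi$ and every $\psi$}, and that there is a continuum of them if $N\ge3$ (Theorem \ref{exist}). In Sections \ref{sconv} and \ref{suniq} we show that \emph{for $N=2$ and smooth data there is exactly one entire translator up to translations}, and we find its asymptotic shape (Theorem \ref{unique}). This extends the theorems of Wang and Spruck--Xiao on entire graphs in $\R^3$ to all smooth anisotropies.

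General norms on $\R^3$ are treated by approximation in Section \ref{sgen}. \emph{A bowl with quadratic growth is obtained in this way if and only if an explicit measure on the circle satisfies the subspace concentration condition} (Theorem \ref{general}). The condition holds when $\psi=\phi$ and under \eqref{cil}, but it can fail, and uniqueness can fail too. For $N\ge3$ we do not determine the asymptotic shape, and for nonsmooth norms we only obtain translators which are not coercive (Remark \ref{high}).

Several ideas come from earlier work. The principle that a thin sublevel set confines a translator to a slab is Wang's \cite{w}; we need a version that does not assume convexity. Prescribing the shape of a translator by a topological argument goes back to \cite{w,himw}, and counting nodal domains is a classical device, used for translators in \cite{himw}. The convexity argument in Lemma \ref{obst} is in the spirit of \cite{kor,all}. The monotone quantity of Section \ref{suniq} is the isoperimetric ratio that Gage \cite{gage} used for the planar flow.

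\section{Definitions and preliminary results}

We write $X=(x,z)\in\R^N\times\R$ and $x=(x_1,y)$. Balls $B_R$ are closed. We call $\phi$ \emph{regular} if $\phi\in C^2(\R^{N+1}\setminus\{0\})$ and $\phi^2$ is uniformly convex. The data are \emph{smooth} if, in addition, $\phi,\psi\in C^\infty(\R^{N+1}\setminus\{0\})$.

For regular $\phi$, the matrix $\cA(P)=\psi(P)\nabla^2\phi(P)$ satisfies
\begin{equation}\label{ell}
\lambda\Pi_P\le\cA(P)\le\Lambda\Pi_P
\end{equation}
for some $0<\lambda\le\Lambda$, where $\Pi_P$ is the orthogonal projection onto $P^\perp$. Let $Q(p)$ be the upper left $N\times N$ block of $\cA(p,-1)$. Then \eqref{trans} reads
\begin{equation}\label{eq}
Q(\nabla u):\nabla^2u=1 .
\end{equation}
Solutions are meant to be locally Lipschitz viscosity solutions \cite{cil}. For smooth data they are smooth, by elliptic regularity.

\begin{definition}
For $M\in(0,\infty]$, let $\cT_M$ be the class of locally Lipschitz viscosity supersolutions of \eqref{eq} on $\R^N$ which also satisfy the subsolution inequality for test functions whose gradient at the contact point has length less than $M$.
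\end{definition}

Set $\cL\Psi=\cA(\nabla\Psi):\nabla^2\Psi+\Psi_z$. If $\Psi_z<0$ and a level set of $\Psi$ is the graph of $f$, then $\cL\Psi=|\Psi_z|(Q(\nabla f):\nabla^2f-1)$ on it. Hence, for $u\in\cT_M$,
\begin{equation}\label{test}
\cL\Psi\le0\quad\text{at every local maximum of $\Psi$ on $\{z\ge u(x)\}$ at which $\nabla\Psi\neq0$.}
\end{equation}

\begin{remark}\label{nodal}
Let $v\not\equiv0$ solve a linear elliptic equation with smooth coefficients and no zero order term in a simply connected planar domain $\Omega$. Suppose that its derivatives of order less than $k\ge2$ vanish at a point. By \cite{hw}, near that point $\{v\ne0\}$ consists of at least $2k$ sectors of alternating sign. By the maximum principle, no component of $\{v\neq0\}$ is relatively compact in $\Omega$. So different sectors lie in different components, since a loop through two sectors of the same sign would enclose one of the opposite sign.
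\end{remark}

For a planar convex body $L$ we denote by $\sigma_L$ its support function, as a function of $n=(\cos\theta,\sin\theta)$. We write $r_L=\sigma_L+\sigma_L''$ both for its surface measure and for the density, when there is one. The mixed area is $V(L,K)=\frac12\int\sigma_L\,dr_K$. By Minkowski's inequality $V(L,K)^2\ge|L||K|$, with equality only for homothetic bodies. For $N=2$ we set
\begin{equation}\label{mu}
\xi=\phi(n,0),\qquad\mu=\psi(n,0)\,(\xi+\xi''),\qquad m=\mu(\mathbb S^1).
\end{equation}
The even measure $\mu$ satisfies the \emph{subspace concentration condition} if
\begin{equation}\label{scc}
\mu(\{\pm e\})\le m/2\ \text{ for all $e$, with equality only if $\mu$ is carried by two antipodal pairs.}
\end{equation}
By \cite{blyz2} (see \cite{st} for polygons), \eqref{scc} holds if and only if there is a convex body $K=-K$ with
\begin{equation}\label{shr}
\sigma_K\,r_K=2\mu .
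\end{equation}
Then $|K|=m$. For smooth data \eqref{scc} holds, and \eqref{shr} shows that $K$ is smooth and positively curved. We write $\|\cdot\|_K$ for the norm with unit ball $K$.

The next inequality is Gage's \cite{gage}; see also \cite{blyz1}. We include a proof for completeness.

\begin{lemma}\label{gage}
Let $K=-K$ be smooth and positively curved, and let $L$ be a planar convex body. Then
\[
\cD(L):=\min_{x\in L}\int\frac{(\sigma_L-x\cdot n)^2}{\sigma_K}\,dr_L\le\frac{2V(L,K)|L|}{|K|},
\]
with equality only if $L$ is homothetic to $K$.
\end{lemma}

\begin{proof}
Let first $L=-L$, and let $t=\sigma_L(\theta)/\sigma_K(\theta)$. The function $\sigma_L-t\sigma_K$ vanishes at $\theta$ and $\theta+\pi$, so Wirtinger's inequality gives $|L|-2tV(L,K)+t^2|K|\le0$. Integrating against $\sigma_K\,dr_L$ we get the claim with $x=0$. Equality forces $\sigma_L-t\sigma_K=c_\theta|\sin(\cdot-\theta)|$ for two nonparallel directions $\theta$. Comparing the corners of these functions gives $c_\theta=0$.

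In general, by continuity there is a chord which bisects the area of $L$ and joins two points with opposite outer normals. Put the origin at its midpoint. Each half of $L$, together with its reflection through the origin, is a symmetric convex body of area $|L|$. We conclude by averaging the inequalities for these two bodies.
\end{proof}

\section{Thin translators}\label{sthin}

In this section $\phi$ is regular, $N\ge2$ and $u\in\cT_M$. Constants depend only on $N,\lambda,\Lambda$, so we may change orthonormal coordinates in $\R^N$ freely.

\begin{lemma}\label{box}
There is $\beta\in(0,1]$ with the following property. Let $b\ge a\ge a_0:=1/\beta$, and let $M$ be large in terms of $a,b$. If $u\le h$ on $\{|x_1|\le a,\ |y|\le b\}$, then
\[
u\le h-\beta ab/3\qquad\text{on }\{|x_1|\le a/2,\ |y|\le b/2\}.
\]
\end{lemma}

\begin{proof}
Let $G(s)=-\log(1-s^2)$, so that $G''\le2(1+G'^2)$, and let
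\[
\bar u=h+\beta a^2G(x_1/a)+\beta ab\,(|y|^2/b^2-1).
\]
Since $1+|\nabla_y\bar u|^2\le5\beta^2a^2$, \eqref{ell} gives $Q_{11}(\nabla\bar u)\le5\Lambda/(5+G'^2)$. Hence $Q(\nabla\bar u):\nabla^2\bar u\le(2N+8)\Lambda\beta<1$ for small $\beta$. A positive maximum of $u-\bar u$ on the box would be interior and would have $G<b/a$. This bounds $|\nabla\bar u|$ there and contradicts $u\in\cT_M$. Thus $u\le\bar u$.
\end{proof}

From now on $u(0)=0$. For $h>0$, let $U_h$ be the component of $\{u<h\}$ containing $0$, and let $C_h$ be its closed convex hull. If $u$ is convex, then $C_h=\{u\le h\}$. In the plane, a \emph{standard strip} is an open strip of width $2a_0$. A connected set \emph{crosses} it if it has points on both sides of its closure.

\begin{lemma}\label{hull}
Let $N=2$ and $M=\infty$.
\begin{enumerate}
\item[(a)] If $x$ lies on the axis of a standard strip $\Sigma$ and $u(x)>h$, then the component of $\{u>h\}\cap\Sigma$ containing $x$ is unbounded.
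\item[(b)] Two components of $\{u<h\}$ which cross the same standard strip coincide.
\item[(c)] If $B_{2a_0}(x)\subset C_h$, then $u(x)\le h$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $h+\beta a_0^2G(x_1/a_0)$ is a strict supersolution in $\{|x_1|<a_0\}$, it equals $h$ on the axis, and it blows up on the boundary. So (a) follows from the maximum principle.

For (b), take in each component an arc crossing the strip, with $u\le h'<h$ on both arcs. If the components were different, a point of the axis between the arcs would have $u\ge h$. This contradicts (a) at level $h'$.

For (c), let $x=0$ after a translation, and suppose that $u(x)>h$. Choose a path $\Gamma\subset U_h$ whose convex hull contains $B_{3a_0/2}$, and choose $R$ with $\Gamma\subset B_R$. Let $\Omega$ be the set of $e\in\mathbb S^1$ such that $x$ can be joined to $\{x'\cdot e>R\}$ inside $\{u>h\}$ and inside the standard strip with axis $\R e$. This set is open, and $\Omega\cup(-\Omega)=\mathbb S^1$ by (a). So some $e$ lies in $\Omega\cap(-\Omega)$. The two corresponding paths together traverse the strip lengthwise, while $\Gamma$ crosses it. Hence they meet $\Gamma$, which is impossible.
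\end{proof}

The next two lemmas use only the supersolution property.

\begin{lemma}\label{long}
There is $k_0\ge8$ such that the following holds for $a\ge1$, $R\ge k_0a$ and $h\ge k_0aR$. If $C_h\cap B_R\subset\{|x_1|\le a\}$, then the projection of $C_h\cap B_R$ onto $\{x_1=0\}$ contains $\{|y|\le R/8\}$.
\end{lemma}

\begin{proof}
Otherwise, after a rotation, $x_2\le R/8$ on $C_h\cap B_R$. Maximize
\[
\Psi=x_2+\frac{x_1^2}a-\frac{|x|^2}R-\frac{Rz^2}{h^2}
\quad\text{over}\quad\{x\in\overline{U_h}\cap B_R,\ u(x)\le z,\ |z|\le h\}.
\]
We have $\Psi(0)=0$, while $\Psi\le R/8+a-R<0$ if $|x|=R$ or $|z|=h$. So the maximum point is a local maximum on the epigraph. There $\Psi_{x_2}\ge3/4$ and $|\Psi_{x_1}|\le2$, hence $|\Pi_{\nabla\Psi}e_1|^2\ge1/9$ and
\[
\cL\Psi\ge\frac{2\lambda}{9a}-\frac{2N\Lambda}R-\frac{2\Lambda R}{h^2}-\frac{2R}h>0
\]
for large $k_0$. This contradicts \eqref{test}.
\end{proof}

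\begin{lemma}\label{flat}
Let $u_j\in\cT_{M_j}$, $u_j(0)=0$ and $h_j\to\infty$. Assume that the corresponding sets $C_{h_j}/\sqrt{h_j}$ converge locally to $C\subset\{x_1\le0\}$. Then $C\supset\{x_1=0\}$.
\end{lemma}

\begin{proof}
Otherwise, separating $C$ from a point of the hyperplane and rotating, we find $R\ge1$ with $x_2\le R(1+|x_1|)$ on $C$. Rescale $x$ by $\sqrt{h_j}$ and put $s=z/h_j$. In these variables let
\[
\Psi=x_1+\eps\Phi,\qquad\Phi=\exp\big(\kappa x_2-|x|^2-\lambda\kappa^2s^2/8\big),
\]
with $\kappa$ large and then $\eps$ small. Maximize $\Psi$ over the part of the rescaled epigraph which lies above $\overline{U_{h_j}}/\sqrt{h_j}$ and has $|x|\le\kappa$, $|s|\le1$. The maximum is at least $\eps$. So a limit of maximum points satisfies $\Phi\ge1$ and $|x_1|\le1$. It follows that $x_2\le2R$ and $|x|^2+\lambda\kappa^2s^2/8\le2R\kappa$.

For large $j$ the maximum is therefore a local maximum on the epigraph, and $\nabla\Psi$ is close to $e_1$. We have $\nabla_x^2\Phi=\Phi(v\otimes v-2I)$ with $v=\kappa e_2-2x$, and the second derivatives involving $s$ carry negative powers of $h_j$. In the limit, \eqref{test} gives $\lambda\kappa^2/2-2N\Lambda-\lambda\kappa^2/4\le0$, which is false for large $\kappa$.
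\end{proof}

For a compact convex set $D\ni0$, let $\wid(D)=\min_{|e|=1}\max_{x\in D}|x\cdot e|$. By John's theorem, $D$ contains a ball of radius $\wid(D)/2N$. We define the nondecreasing function
\[
w(h)=\wid\big(C_h\cap B_{\sqrt h}\big).
\]

\begin{proposition}\label{thin}
Assume that $u$ is convex, or that $N=2$ and $M=\infty$. There is $\Theta\ge1$ such that
\[
h\ge\Theta,\quad w(h)\le\sqrt{h/\Theta}\qquad\Longrightarrow\qquad w(H)\le\sqrt{\Theta h}
\]
for every $H$, provided $M$ is large in terms of $H$.
\end{proposition}

\begin{proof}
We choose large constants $k_3,k_2,k_1$, in this order, and put $\Theta=k_2k_1^2$. We may assume $H>h$. Let
\[
b=\sqrt{h/\Theta},\qquad a=k_1b,\qquad\ell=\frac a{34N},\qquad R_z=\frac z{k_0a},
\]
so that $h=k_2a^2$ and $R_z\ge\sqrt z$ for $z\ge h$. By convexity, $\wid(C_h\cap B_{R_h})\le\sqrt{k_2}\,b\le a$. It suffices to prove $\wid(C_z\cap B_{R_z})\le a$ along the levels $z=2^ih$. If this fails, there is $Z\in[h,H]$ such that, after a rotation,
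\[
C_Z\cap B_{R_Z}\subset\{|x_1|\le a\},\qquad\wid(C_{2Z}\cap B_{2R_Z})>a .
\]
By Lemma \ref{long}, and by monotonicity for $z\ge Z$,
\begin{equation}\label{core}
\text{for }h/2\le z\le2Z\text{ and }|y|\le R_z/16\text{ there is }(t,y)\in C_z\text{ with }|t|\le a .
\end{equation}
The set $C_{2Z}$ contains a ball of radius $a/2N$ centred at a point $(t_0,y_0)$ with $|y_0|\le2R_Z$. Combining this ball with a point of $C_{2Z}$ over $-y_0/16$, we find a segment of the $x_1$-axis of length $2\ell$ in $C_{2Z}$. After a reflection, $\ell e_1\in C_{2Z}$.

Suppose that $\ell'e_1\in C_z$, with $\ell/2\le\ell'\le\ell$ and $h\le z\le2Z$. Take convex combinations of $[0,\ell']e_1$ with the points in \eqref{core}, giving weight $\ell/40a$ to the latter. This shows that $C_z\supset\{\ell/20\le x_1\le\ell'-\ell/20,\ |y|\le2cz/a\}$, with $c=c(N,k_0)>0$. By convexity of $u$, or by Lemma \ref{hull}(c),
\begin{equation}\label{fill}
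u\le z\quad\text{on }\{\ell/10\le x_1\le\ell'-\ell/10,\ |y|\le cz/a\}.
\end{equation}

We claim that, for $h\le s\le2Z$,
\begin{equation}\label{claim}
\tfrac23\ell e_1\in C_s\quad\Longrightarrow\quad\tfrac23\ell e_1\in C_{s-1}.
\end{equation}
For $s\le z\le2Z$, \eqref{fill} gives $u\le z$ on $\{|x_1-\ell/3|\le\ell/5,\ |y|\le cz/a\}$. Apply Lemma \ref{box} to these boxes. We obtain a constant $c_1\in(0,1/2)$, independent of $k_1,k_2,k_3$, such that with $s'=(1-c_1)s$
\begin{equation}\label{face}
u\le z\quad\text{on }\{x_1=\ell/3,\ |y|\le cz/2a\},\qquad s'\le z\le2Z .
\end{equation}
Define
\[
\zeta(y,z)=\ell\Big(\frac9{10}-\frac{4a^2|y|^2}{c^2z^2}-\frac{k_3a^2}{z-s'}\Big),\qquad
\mathcal B=\{\ell/3\le x_1\le\zeta(y,z),\ s'<z\le2Z\}.
\]
On the compact set $\mathcal B$ we have $|y|\le cz/2a$ and $z-s'\ge k_3a^2$. Therefore
\[
\zeta_z\ge\frac{k_3\ell a^2}{(z-s')^2},\qquad|\nabla^2\zeta|\le\frac{C\ell a^2}{(z-s')^2},
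\]
with $C$ independent of $k_3$. For large $k_3$ this gives $\cL(x_1-\zeta)<0$. So $\{x_1=\zeta\}$ is the graph of a strict supersolution, whose gradient is bounded in terms of $H$. A positive maximum of $u(x)-z$ on $\mathcal B$ cannot lie on the face $x_1=\ell/3$, by \eqref{face}, nor on the face $z=2Z$, by \eqref{fill} with $\ell'=\ell$. It would thus lie on $\{x_1=\zeta\}$, contradicting $u\in\cT_M$. Hence $u(x)\le z$ on $\mathcal B$.

For large $k_2$, the level $z=s-2$ satisfies $z-s'\ge5k_3a^2$, so $\zeta(0,z)\ge\frac23\ell$. Then $u\le s-2$ on the segment $[\ell/3,2\ell/3]e_1$ and on the set in \eqref{face}. If $u$ is convex, \eqref{claim} follows. Otherwise, the component of $\{u<s-1\}$ containing these two sets crosses the strip $\{|y|<a_0\}$. So does $U_{s-1}$, by \eqref{core}, and \eqref{claim} follows from Lemma \ref{hull}(b).

Iterating \eqref{claim} from $s=2Z$, we get $\frac23\ell e_1\in C_h$. Then $C_h\cap B_{\sqrt h}$ contains a ball of radius $\ell/5$. For large $k_1$ this contradicts $w(h)\le b$.
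\end{proof}

\section{Bowl solitons for regular anisotropies}\label{sex}

Let $\cP$ be the set of positive definite $N\times N$ matrices of trace $1$. For $A\in\cP$ and $1\le M<\infty$, let $\mathcal E_A=\{Ax\cdot x\le1\}$ and
\[
q_A(x)=M\max_{|e|=1}\big(e\cdot x-\sqrt{A^{-1}e\cdot e}\,\big).
\]
This is $M$ times the signed distance from $\mathcal E_A$. Let $u_A$ be the infimum of all continuous viscosity supersolutions of \eqref{eq} lying above $q_A$.

\begin{lemma}\label{obst}
Let $\phi$ be regular. Then $u_A$ is convex, belongs to $\cT_M$, and depends continuously on $A$ in the uniform norm. Moreover $q_A\le u_A\le q_A+C_M$, with $C_M$ independent of $A$.
\end{lemma}

\begin{proof}
A mollification of $q_A$ at scale $CM$ is a supersolution above $q_A$, which gives the bounds. If $f$ is admissible, so is $f(\cdot+x')+M|x'|$. Hence $u_A$ is $M$-Lipschitz, and it is a supersolution. In the same way $\|u_A-u_{A'}\|_\infty\le\|q_A-q_{A'}\|_\infty$. By Perron's argument, $u_A$ is a subsolution in $\{u_A>q_A\}$. Where $u_A=q_A$, a test function from above has gradient of length $M$. So $u_A\in\cT_M$.

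Let $f(x)=\min_{x'}\frac12\big(u_A(x+x')+u_A(x-x')\big)$; the minimum exists since $q_A$ is coercive. Then $q_A\le f\le u_A$. Suppose that $g$ touches $f$ from below at a point, with gradient $p$. The theorem on sums \cite[Theorem 3.2]{cil} gives limiting subjets $(p,X_1)$ and $(p,X_2)$ of $u_A$ with $\frac12(X_1+X_2)\ge\nabla^2g-\eps I$. Since $Q(p):X_i\le1$, we get $Q(p):\nabla^2g\le1$ as $\eps\to0$. So $f$ is admissible, $f=u_A$, and $u_A$ is convex.
\end{proof}

\begin{lemma}\label{top}
Let $\Phi:\cP\to\cP$ be properly homotopic to the identity, and let $\Delta\subset\cP$ be a flat closed two-dimensional disc. Let $\gamma:\partial\Delta\to\mathbb{RP}^{N-1}$ be a loop which is nonzero in $H_1(\mathbb{RP}^{N-1};\mathbb Z_2)$. Then no continuous map $\Phi^{-1}(\Delta)\to\mathbb{RP}^{N-1}$ is homotopic to $\gamma\circ\Phi$ on $\Phi^{-1}(\partial\Delta)$.
\end{lemma}

\begin{proof}
Suppose that $f$ is such a map. Then $f$, $\gamma$ and the homotopy extend to neighbourhoods of their compact domains. We may therefore replace $\Phi$ by a close smooth proper map transversal to $\Delta$ and $\partial\Delta$. Now $\Phi^{-1}(\Delta)$ is a compact surface. Its boundary is mapped to $\partial\Delta$ with odd degree, because $\Phi$ has degree one. So $f$ maps this boundary to a nonzero class modulo $2$, which is impossible for a cycle that bounds.
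\end{proof}

\begin{theorem}\label{exist}
Let $N\ge2$, let $\phi$ be regular and let $\psi$ be any norm. Then there is a bowl soliton $u$ with $u(x)\le C(1+|x|^2)$. If $N\ge3$, there is a continuum of such solitons, no two of which differ by a translation.
\end{theorem}

\begin{proof}
\emph{Step 1: the shape map.} Translate the graph of $u_A$ so that $\{u_A\le\min u_A+1\}$ has barycentre $0$ and $u_A(0)=0$. Then $u_A\ge-1$, and the sets $C_h$ depend continuously on $(A,h)$. For a level $h_0\ge1$ to be chosen, let $\Phi(A)\in\cP$ be the multiple of trace $1$ of the inverse covariance matrix of $C_{h_0}$. Then, for some $\tau>0$, the set $C_{h_0}$ lies between translates of $\{\Phi(A)x\cdot x\le\tau^2\}$ and of a dimensional multiple of this ellipsoid.

We have $B_1\subset\mathcal E_A$ and $q_A\ge-M\sqrt N$. By Lemma \ref{obst} and convexity, $C_{h_0}$ also lies between translates of two multiples of $\mathcal E_A$, with factors independent of $A$. Thus $C^{-1}A\le\Phi(A)\le CA$ with $C=C(M,h_0)$, and the linear homotopy from $\Phi$ to the identity is proper.

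\emph{Step 2: the disc.} Fix $A_0\in\cP$ with $A_0\ge I/2N$. Let $\Delta\subset\cP$ be the flat disc bounded by the circle
\[
\{(1-\eta)\,e\otimes e+\eta A_0:\ e\in\mathrm{span}(e_1,e_2),\ |e|=1\},
\]
where $0<\eta<1/2$. Let $\gamma$ send each point of this circle to the line $\R e$. This loop generates $H_1(\mathbb{RP}^{N-1};\mathbb Z_2)$.

Let $\Phi(A)\in\partial\Delta$. Then $C_{h_0}$ contains a box as in Lemma \ref{box}, with $a=c\tau$ and $b=c\tau/\sqrt\eta$. Take $\eta$ small in terms of $h_0$, and $M$ large. Since $u_A\ge-1$, that lemma forces $c\tau<a_0$. Hence
\begin{equation}\label{bdry}
C_{h_0}\subset\{|x\cdot e|\le b_0\}\qquad\text{if }\Phi(A)\in\partial\Delta,
\end{equation}
with $b_0\ge1$ independent of $h_0,\eta,M$. For every $A\in\Phi^{-1}(\Delta)$ the same lemma gives $\tau\le C\sqrt{h_0}$. So $C_{h_0}\subset B_{R_0}$, with $R_0$ independent of $M$.

\emph{Step 3: a solution which is not thin.} Suppose that $C_h\cap B_{\sqrt h}\subset\{|x\cdot e|\le\eps\sqrt h\}$, where $\eps\le1/k_0$ and $\eps\sqrt h\ge1$. By Lemma \ref{long}, this set has width at least $\sqrt h/4$ in all directions orthogonal to $e$. Fix $\eps$ so small that its covariance matrix then has a simple least eigenvalue, whose eigenline $f_h(A)$ makes an angle less than $\pi/4$ with $e$. Fix $h_0=(\Theta b_0/\eps)^2$, and then $\eta$.

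Let $H>h_0$, and let $M$ be large. If $\Phi(A)\in\partial\Delta$, then \eqref{bdry} and Proposition \ref{thin}, used at level $\Theta b_0^2$, give $w(h)\le\Theta b_0\le\eps\sqrt h$ for $h_0\le h\le H$. So on $\Phi^{-1}(\partial\Delta)$ the map $f_H$ is homotopic to $f_{h_0}$, and hence to $\gamma\circ\Phi$. By Lemma \ref{top}, there is $A\in\Phi^{-1}(\Delta)$ with $w(H)>\eps\sqrt H$. For this $A$, Proposition \ref{thin} yields
\begin{equation}\label{fat}
w(h)\ge\sqrt{h/\Theta}\qquad\text{for }\Theta\le h\le\eps^2H/\Theta .
\end{equation}

\emph{Step 4: the limit.} Let $H_j\to\infty$, let $M_j$ grow fast enough, and let $u_j$ be the functions just found. We claim that there are $c,h_*>0$ such that $B_{c\sqrt h}\subset C_h$ for all $j$ and $h_*\le h\le\eps^2H_j/\Theta$.

Otherwise, sets $C_h/\sqrt h$ with $h\to\infty$ converge to a convex set having $0$ on its boundary. By \eqref{fat} and Lemma \ref{flat}, this set contains a slab of a definite width. So $C_h$ contains a box with $a=c'\sqrt h$ and $b=L\sqrt h$, where $c'$ is a fixed constant and $L$ is as large as we wish. For a suitable fixed $L$, Lemma \ref{box} contradicts $u_j\ge-1$.

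By the claim, a subsequence of $u_j$ converges locally uniformly to a convex solution $u\le C(1+|x|^2)$ of \eqref{eq}. It is coercive because $\{u\le h_0\}\subset B_{R_0}$. The matrix associated with $u$ as in Step 1 belongs to $\Delta$, and it does not change when the graph is translated. If $N\ge3$, different values of $(A_0)_{33}$ give disjoint discs, and the last assertion follows.
\end{proof}

\section{Convexity of entire translators in $\R^3$}\label{sconv}

In this section $N=2$, the data are smooth, and $u$ is any entire translator with $u(0)=0$.

\begin{proposition}\label{quad}
There are $c,C>0$ such that $c|x|^2-C\le u(x)\le C(1+|x|^2)$.
\end{proposition}

\begin{proof}
Since $u$ is entire, $w(H)\to\infty$. So Proposition \ref{thin} gives $w(h)\ge\sqrt{h/\Theta}$ for all $h\ge\Theta$, and the same is true with any point of the graph as origin. Hence there is $h_*$ such that, for every $x$, the convex hull of the component of $\{u<u(x)+h_*\}$ through $x$ contains a disc of radius $2a_0$. Any two such components cross a common standard strip. By Lemma \ref{hull}(b),
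\begin{equation}\label{conn}
\{u\le h\}\subset U_{h+h_*}\qquad\text{for }h\ge0 .
\end{equation}

Let $C$ be a local limit of $C_{h_j}/\sqrt{h_j}$, with $h_j\to\infty$. It has nonempty interior, and we claim that it is bounded. Let $\Sigma\subset C$ be the recession cone of $C_{h_*}$. Suppose that $e$ is a recession direction of $C$ and that $B_{2\delta}(p)\subset C$. By Lemma \ref{hull}(c), for large $j$ we have $u\le h_j$ on a rectangle centred at $\sqrt{h_j}(p+te)$, with half-sides $\delta\sqrt{h_j}$ and $t\sqrt{h_j}$. If $t\ge\delta+3/(\beta\delta)$, Lemma \ref{box} gives $u\le0$ at its centre. By \eqref{conn},
\begin{equation}\label{rec}
p+te\in\Sigma\qquad\text{for all }t\ge\delta+3/(\beta\delta).
\end{equation}
So, if $C$ is unbounded, $\Sigma$ has nonempty interior. If $\Sigma\ne\R^2$, we apply \eqref{rec} with $e$ on the boundary rays of $\Sigma$ and obtain $C=\Sigma$. Then Lemma \ref{flat} shows that $\Sigma$ is a half-plane.

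In either case, for large $h$ the set $C_h$ contains a strip of half-width $3a_0$ whose axis passes through $0$. Lemma \ref{hull}(c) and Lemma \ref{box}, with $b\to\infty$, give $u(0)=-\infty$. This proves the claim.

By Lemma \ref{flat}, $0$ is then an interior point of $C$. As this holds for every limit, $B_{c\sqrt h}\subset C_h\subset B_{\sqrt h/c}$ for some $c>0$ and all large $h$. We conclude by Lemma \ref{hull}(c) and \eqref{conn}.
\end{proof}

We shall use Simon's estimate for equations of mean curvature type in two variables \cite{simon}, which applies by \eqref{ell}. It gives $r_0,\alpha,C>0$ such that, for every point $X$ of the graph, the unit normal has $\alpha$-H\"older seminorm at most $C$ on the component through $X$ of the part of the graph in $B_{r_0}(X)$. By Schauder theory, translates of the graph through the origin subconverge smoothly, as pointed surfaces, to complete translating surfaces.

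\begin{theorem}\label{convex}
For $N=2$ and smooth data, every entire translator satisfies $\nabla^2u>0$.
\end{theorem}

\begin{proof}
If $p$ is a regular value of $\nabla u$, then $\nabla^2u>0$ at a minimum point of $u-p\cdot x$, which exists by Proposition \ref{quad}. So it suffices to show that $\det\nabla^2u$ never vanishes. Suppose, after a rigid motion, that $\nabla^2u(0)e_2=0$. Let $d=u_{x_2}(0)$, and let $g$ solve
\[
Q_{11}(g',d)\,g''=1,\qquad g(0)=0,\quad g'(0)=u_{x_1}(0).
\]
By \eqref{ell}, $Q_{11}(t,d)$ is comparable to $1/(1+t^2)$. Hence $g$ is defined on a bounded interval $J$ and tends to $+\infty$ at both ends. The function $g(x_1)+dx_2$ is a tilted grim reaper, and $v=u-g(x_1)-dx_2$ vanishes to third order at $0$. By Remark \ref{nodal}, $\{v>0\}$ has at least three components in $J\times\R$.

For each compact interval $J'\subset J$, Proposition \ref{quad} gives $v>0$ on $J'\times\{|x_2|>R\}$ for large $R$. These sets meet at most two components. So there is a component $\Omega$ which is bounded over every compact $J'\subset J$. It is not relatively compact in $J\times\R$, so its projection onto $J$ approaches an endpoint of $J$. On this projection, the function
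\[
f(t)=g(t)+\max\{v(t,s):(t,s)\in\Omega\}
\]
is locally Lipschitz and unbounded. Hence there are points of differentiability $t_j$ with $|f'(t_j)|\to\infty$. At corresponding maximum points $p_j=(t_j,s_j)$ we have $\nabla u(p_j)=(f'(t_j),d)$. In particular $|s_j|\to\infty$. We may assume $f'(t_j)\to+\infty$.

Translate $(p_j,u(p_j))$ to the origin and pass to a limit surface. On it, the vertical component of the normal is a solution of one sign of the linearized equation, and it vanishes at the origin. By the strong maximum principle it vanishes identically. The limit is thus a vertical cylinder with $H_\phi=0$, that is, the plane $\{x_1=0\}$. So, for any $L$ and large $j$, the level set $\{u=u(p_j)\}$ contains an arc which is $C^1$-close to $p_j+[-L,L]e_2$.

By Proposition \ref{quad}, $u\le u(p_j)$ on $B_{\delta|p_j|}$ for some fixed $\delta\in(0,1)$. Let $e$ be the unit vector pointing from $p_j$ to $p_j'=\frac\delta2|p_j|e_1$. For large $j$ we have $e\cdot e_1\ge\delta/4$. Take $L$ large in terms of $\delta$. The standard strip with axis $p_j+\R e$ is then crossed by the above arc at $p_j$, and by a segment of $B_{\delta|p_j|}$ at $p_j'$. By Lemma \ref{hull}(a), $u\le u(p_j)$ on the segment $[p_j,p_j']$. This contradicts $\nabla u(p_j)\cdot e>0$.
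\end{proof}

\section{Asymptotics and uniqueness in $\R^3$}\label{suniq}

Let $N=2$, let the data be smooth, and let $K$ satisfy \eqref{shr}. By Section \ref{sconv}, an entire translator can be \emph{normalized} so that $\min u=u(0)=0$. Let $L_z=\{u\le z\}$, let $P(z)$ be its perimeter, and put $S(\theta,z)=\sigma_{L_z}(\theta)$ and $r=S+S_{\theta\theta}$. Then $S$ is concave in $z$, $S_z=1/|\nabla u|$ and $dx=rS_z\,d\theta\,dz$.

Fix $\kappa$ such that $\phi$, $\psi$ and $\sigma_K$ take values in $[1/\kappa,\kappa]$ on unit vectors. It will be important that the constants in the next two lemmas depend only on $\kappa$, and not on $\lambda,\Lambda$. For functions on $\mathbb S^1$ set $\|\chi\|=\max|\chi|+\int|\chi''|$. Then $\|\chi_1\chi_2\|\le C\|\chi_1\|\|\chi_2\|$ and $\|1/\sigma_K\|\le C$. The support function of a convex subset of $B_R$ has norm at most $CR$.

\begin{lemma}\label{weak}
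For $0\le z_1<z_2$ and $\chi\in C^2(\mathbb S^1)$,
\[
\Big|\int_{z_1}^{z_2}\!\!\int\chi\,rS_z\,d\theta\,dz-(z_2-z_1)\int\chi\,d\mu\Big|
\le C\|\chi\|\max_\theta\big(S(\theta,z_2)-S(\theta,z_1)\big)+CP(z_2)\max|\chi| .
\]
In particular, $\big||L_z|-mz\big|\le CP(z)$.
\end{lemma}

\begin{proof}
By the coarea formula, $\int\phi(\nabla u,-1)\,dx=\iint\phi(n,-S_z)\,r\,d\theta\,dz$ between any two levels. A compactly supported variation $\dot S$ of $S$ corresponds to the variation $-|\nabla u|\dot S$ of $u$. Computing the first variation of both sides and using \eqref{trans}, we find
\begin{equation}\label{supp}
\frac{rS_z}{\psi(n,-S_z)}=(\partial_\theta^2+1)\big[\phi(n,-S_z)\big]+\partial_z\big[r\,\phi_z(n,-S_z)\big].
\end{equation}
Multiply by $\chi\psi(n,0)$ and integrate. In the first term on the right, integrate by parts and use $|\phi(n,-S_z)-\xi|\le\kappa S_z$. The second term contributes at most $CP(z_2)\max|\chi|$. On the left we use
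\[
\Big|\frac{\psi(n,0)}{\psi(n,-S_z)}-1\Big|\le\frac\kappa{\psi(\nabla u,-1)},\qquad\int_{L_{z_2}}\frac{dx}{\psi(\nabla u,-1)}\le\kappa P(z_2),
\]
where the last inequality follows from \eqref{trans} and the divergence theorem.
\end{proof}

\begin{lemma}\label{mono}
There are $C,z_*$, depending only on $\kappa$, such that
\[
v(z):=\frac{V(L_z,K)}{m\sqrt z}\le1+Cz^{-1/4}\qquad\text{for }z\ge z_* .
\]
\end{lemma}

\begin{proof}
Write $V(z)=V(L_z,K)=\int S\,\sigma_K^{-1}d\mu$. Define $\varrho(z)$ by $\cD(L_z)=2(1-\varrho(z))V(z)|L_z|/m$. By Lemma \ref{gage}, $0\le\varrho\le1$.

Suppose that $v(z)\le\bar v$ at a large level $z$, and allow constants to depend on $\bar v$ for the moment. Then $P(z)\le C\sqrt z$. By concavity, $S\le C\sqrt z$ and $S_z\le Cz^{-1/2}$ between the levels $z/2$ and $2z$. Also $|L_z|=mz+O(\sqrt z)$, so $v(z)\ge1/2$ by Minkowski's inequality. Let $\delta=z^{3/4}$, let $x_0$ be a minimizer in the definition of $\cD(L_z)$, and put
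\[
D=\frac{S(\cdot,z)-S(\cdot,z-\delta)}\delta,\qquad g=\frac{S(\cdot,z)-x_0\cdot n}{2z},\qquad\chi=\frac{D-2g}{\sigma_K}.
\]
Then $\|g\|+\max|\chi|\le Cz^{-1/2}$ and $\|\chi\|\le Cz^{-1/4}$. At each level $z'\in[z,z+\delta]$ we have $0<S_z\le D$, hence $(D-2g)S_z\ge-g^2$. An integration by parts gives
\[
\int\frac{g^2}{\sigma_K}\,r(\cdot,z')\,d\theta\le\frac{\cD(L_z)}{4z^2}+\Big\|\frac{g^2}{\sigma_K}\Big\|\,C\delta z^{-1/2}\le\frac{\cD(L_z)}{4z^2}+Cz^{-3/4}.
\]
Lemma \ref{weak} on $[z,z+\delta]$ now yields
\[
\frac{V(z)-V(z-\delta)}\delta-\frac{V(z)}z=\int\chi\,d\mu\ge-\frac{\cD(L_z)}{4z^2}-Cz^{-3/4}\ge-(1-\varrho(z))\frac{V(z)}{2z}-Cz^{-3/4}.
\]
In terms of $v$, this implies
\begin{equation}\label{step}
v(z-z^{3/4})\le v(z)-\tfrac14\varrho(z)z^{-1/4}+Cz^{-1/2}.
\end{equation}

Given a large $z_0$, define $z_j\uparrow\infty$ by $z_{j-1}=z_j-z_j^{3/4}$. Then $\sum z_j^{-1/4}=\infty$ and $\sum_{j\ge1}z_j^{-1/2}\le4z_0^{-1/4}$. By Proposition \ref{quad}, $v$ is bounded at infinity. Summing \eqref{step}, we see that $\varrho(z_j)\to0$ along a subsequence. The sets $L_{z_j}/\sqrt{z_j}$ are bounded and their areas tend to $m$. By the equality case of Lemma \ref{gage}, their limits along this subsequence are translates of $K$. So $\liminf v(z_j)\le1$.

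We now start from a large $j$ with $v(z_j)\le1+\eps$, and apply \eqref{step} downwards with $\bar v=2$. If $z_0\ge z_*(\kappa)$, the bound $v\le2$ persists, and we reach $v(z_0)\le1+\eps+Cz_0^{-1/4}$.
\end{proof}

\begin{lemma}\label{down}
Let $u_j$ be normalized entire translators for smooth data $(\phi_j,\psi_j)$ converging to two norms $(\phi,\psi)$, and let $h_j\to\infty$.
\begin{enumerate}
\item[(a)] Assume $\{u_j\le h_j\}\subset B_{C\sqrt{h_j}}$. Along a subsequence, the sets $\{u_j\le zh_j\}/\sqrt{h_j}$ converge for all $z>0$ to convex bodies $L_z\ni0$. Their support functions $S(\cdot,z)$ are concave in $z$, and
\begin{equation}\label{lim}
|L_z|=mz,\qquad\mu\le(\partial_z^-S)\,r_{L_z}.
\end{equation}
\item[(b)] If bodies $K_j$ satisfying \eqref{shr} for $(\phi_j,\psi_j)$ converge to a convex body $K$, then $\{u_j\le h_j\}/\sqrt{h_j}\to K$.
\end{enumerate}
\end{lemma}

\begin{proof}
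(a) The rescaled support functions $S_j$ are concave in $z$ and locally bounded, which gives compactness. After rescaling, the errors in Lemma \ref{weak} tend to zero. (That lemma does not involve $K$.) This gives $|L_z|=mz$. Now take $\chi\ge0$ and the interval $[z,z+\delta]$, on which $\partial_zS_j\le(S_j(\cdot,z)-S_j(\cdot,z-\eps))/\eps$. Surface measures are weakly continuous. Letting $j\to\infty$, then $\delta\to0$, and then $\eps\to0$, we obtain the inequality in \eqref{lim}.

(b) Here $\kappa$ can be chosen independent of $j$. By Lemma \ref{mono}, part (a) applies and $V(L_z,K)\le m\sqrt z$. So equality holds in Minkowski's inequality, and $L_z=x_z+\sqrt zK$ with $x_z$ locally Lipschitz. The body $K$ satisfies \eqref{shr}, so \eqref{lim} gives $x_z'\cdot n\ge0$ on the support of $r_K$, for almost every $z$. This support is symmetric and spans $\R^2$, so $x_z$ is constant. As $0\in L_z$ for all $z>0$, we have $x_z=0$.
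\end{proof}

\begin{theorem}\label{unique}
Let $N=2$ and let the data be smooth. Up to translations of its graph, there is exactly one entire translator $u$. It satisfies $\nabla^2u>0$ and
\begin{equation}\label{asym}
u(x)=\|x\|_K^2+o(|x|^2)\qquad\text{as }|x|\to\infty,
\end{equation}
where $K$ is the symmetric solution of \eqref{shr}.
\end{theorem}

\begin{proof}
Existence, convexity and \eqref{asym} follow from Theorems \ref{exist} and \ref{convex} and from Lemma \ref{down}(b). It remains to prove uniqueness.

\emph{Step 1: a spectral gap.} Consider the eigenvalue problem
\[
-(f''+f)=\alpha\,\frac{r_K}{\sigma_K}\,f\qquad\text{on }\mathbb S^1 .
\]
By Sturm's theory the eigenvalues are $\alpha_0<\alpha_1\le\alpha_2<\alpha_3\le\alpha_4<\dots$, and the eigenfunctions of $\alpha_{2i-1}$ and $\alpha_{2i}$ have $2i$ zeros. The eigenfunctions $\sigma_K,\cos,\sin$ give $\alpha_0=-1$ and $\alpha_1=\alpha_2=0$. The coefficients are $\pi$-periodic, and the same theory on $\R/\pi\mathbb Z$ shows that $\alpha_3$ has a $\pi$-periodic eigenfunction $f$. It satisfies $\int fr_K=0$.

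Let $t$ be a value of $f/\sigma_K$ of largest modulus. Then $f-t\sigma_K$ vanishes at two antipodal points, and Wirtinger's inequality gives
\[
\alpha_3\int(f/\sigma_K)^2\sigma_Kr_K\ge t^2\int\sigma_Kr_K .
\]
Since $|f|/\sigma_K$ is not constant, $\alpha_3>1$. Fix $0<\eps<(\alpha_3-1)/2$.

\emph{Step 2: the difference of two solutions.} Suppose that $u_1\ne u_2$ are normalized entire translators. Their difference vanishes to second order at $0$. By Remark \ref{nodal}, it changes sign at least four times on every large level curve of $u_1$. Let
\[
\mathcal M(h)=\max_{\{u_1\le h\}}|u_1-u_2| .
\]
This maximum is attained on $\{u_1=h\}$, and $0<\mathcal M(h)\le Ch$ for large $h$. Let $h_j$ maximize $\mathcal M(h)h^{-1-\eps}$ on $[j,\infty)$. Then $\mathcal M(sh_j)\le\max(1,s^{1+\eps})\,\mathcal M(h_j)$ for all $s>0$.

Let $\rho_{i,j}(\cdot,s)$ be the radial function of $\{u_i\le sh_j\}/\sqrt{h_j}$, and set
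\[
\omega_j=\frac{h_j}{\mathcal M(h_j)}\,(\rho_{1,j}-\rho_{2,j}).
\]
By \eqref{asym} and convexity, the radial derivative of $u_2(\sqrt{h_j}\,\cdot)/h_j$ near these curves is comparable to $\sqrt s$. Hence, locally uniformly in $s>0$ and for large $j$,
\begin{equation}\label{om}
|\omega_j(\cdot,s)|\le Cs^{-1/2}\max(1,s^{1+\eps}),\qquad\max|\omega_j(\cdot,1)|\ge c>0 .
\end{equation}
Moreover, $\omega_j(\cdot,s)$ changes sign at least four times.

\emph{Step 3: linearization.} The functions $\rho_{i,j}(\theta,z/\sqrt{h_j}-t)$ describe, in cylindrical coordinates, parabolic rescalings of the two translating solutions of \eqref{mcf}. So they all solve the same quasilinear parabolic equation in $(\theta,z,t)$. For $t<0$ they converge to the radial function of $\sqrt{-t}\,K\times\R$, and their spatial gradients are locally bounded by convexity. Interior parabolic estimates \cite{lieb} make this convergence smooth.

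Therefore $\omega_j(\theta,z/\sqrt{h_j}-t)$ solves a linear parabolic equation with smoothly converging coefficients. By \eqref{om} and Schauder estimates, a subsequence converges smoothly to a nonzero limit which does not depend on $z$. This limit solves the linearization, at $S=\sqrt s\,\sigma_K$, of the planar flow $(S+S_{\theta\theta})S_s=\mu$.

We express it as a variation $f(\theta,s)$ of the support function. This amounts to a positive factor and a reparametrization of the circle, both independent of $s$. Then
\[
2sf_s=-\frac{\sigma_K}{r_K}(f_{\theta\theta}+f),\qquad|f|\le Cs^{1/2+\eps}\quad\text{for }s\ge1 .
\]
The $i$-th mode of $f$ is a multiple of $s^{\alpha_i/2}$. By Step 1, $f=b\,s^{-1/2}\sigma_K+p\cdot n$ with $(b,p)\ne0$.

The map $n/\sigma_K$ parametrizes the boundary of the polar body of $K$, which is smooth and strictly convex. So for a suitable $s$ the function $f(\cdot,s)$ has at most two zeros, and they are simple. By $C^1$ convergence, $\omega_j(\cdot,s)$ has at most two zeros for large $j$. This contradicts Step 2.
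\end{proof}

\section{Bowl solitons for general anisotropies and mobilities}\label{sgen}

Now let $\phi$ and $\psi$ be arbitrary norms. A \emph{limit translator} is a locally uniform limit of entire translators for smooth data $(\phi_j,\psi_j)\to(\phi,\psi)$. Nonsmooth translators are obtained by approximation in \cite{ckn} as well, where such limits are identified with solutions of the level set flow through the stability theory of \cite{cmnp1,cmnp2}.

\begin{lemma}\label{ext}
Let $\phi$ be a norm on $\R^3$, and let $\xi_j\to\phi(\cdot,0)$ be smooth regular norms on $\R^2$. Then there are smooth regular norms $\phi_j\to\phi$ with $\phi_j(\cdot,0)=\xi_j$.
\end{lemma}

\begin{proof}
Let $W$ be the Wulff shape, whose support function is $\phi$. Choose $\eta_j\downarrow0$ so that $\xi_j-\eta_j|\cdot|$ is the support function of a positively curved body $D_j$. These bodies converge to the horizontal projection of $W$. By a partition of unity, lift $\partial D_j$ to a smooth centrally symmetric curve $\Gamma_j$ lying within distance $o(1)$ of $W$. Choose $t_j\to1$ such that $t_jW$ projects into the interior of $D_j$.

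Let $\hat\phi_j$ be the support function of $\Gamma_j\cup t_jW$, plus $\eta_j|\cdot|$. Then $\hat\phi_j\to\phi$ and $\hat\phi_j(\cdot,0)=\xi_j$. For nearly horizontal directions, the support function is attained at a unique nondegenerate maximum on $\Gamma_j$. So $\hat\phi_j$ is smooth and regular on a band around the equator.

Average $\hat\phi_j$ over small rotations to obtain a smooth regular norm. Glue it to $\hat\phi_j$ by an even cutoff on the sphere, whose transition region lies in the band and avoids the equator. On that region the average converges to $\hat\phi_j$ in $C^2$, so the glued norm is regular if the rotations are small enough.
\end{proof}

\begin{theorem}\label{general}
Let $\phi,\psi$ be any norms on $\R^3$, and let $\mu$ be given by \eqref{mu}. There is a limit translator with $\liminf_{|x|\to\infty}u(x)/|x|^2>0$ if and only if $\mu$ satisfies \eqref{scc}. In that case, for every symmetric solution $K$ of \eqref{shr} there is a convex limit translator satisfying \eqref{asym}.
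\end{theorem}

\begin{proof}
Let $K$ solve \eqref{shr}. Choose smooth norms $\psi_j\to\psi$ and smooth, symmetric, positively curved bodies $K_j\to K$. Let $\xi_j$ be the $\pi$-periodic solution of
\[
\xi_j+\xi_j''=\frac{\sigma_{K_j}r_{K_j}}{2\psi_j(n,0)} .
\]
It defines a smooth regular norm. The right-hand sides converge weakly to $\xi+\xi''$, so $\xi_j\to\xi$. Take $\phi_j$ from Lemma \ref{ext}, and let $u_j$ be the normalized translator for $(\phi_j,\psi_j)$. By Lemma \ref{down}(b), for every $\eps>0$,
\[
(1-\eps)\sqrt h\,K\subset\{u_j\le h\}\subset(1+\eps)\sqrt h\,K
\]
whenever $j$ and $h$ are both large. So a subsequence of $u_j$ converges to a convex function satisfying \eqref{asym}.

Conversely, let $u=\lim u_j$ be a limit translator with the stated growth. The $u_j$ are convex by Theorem \ref{convex}, and their minimum points are bounded, so we may normalize them. By a diagonal argument and Lemma \ref{down}(a), there are bodies $L_z$ satisfying \eqref{lim}, with $L_z\subset B_{C\sqrt z}$ for $z\ge1$.

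Suppose that $\mu(\{\pm e\})=\vartheta m$ with $\vartheta\ge1/2$. Let $b(z)$ be the width of $L_z$ in the direction $e$. Let $l_\pm$ be the lengths of its faces with normals $\pm e$, and let $T_z\subset L_z$ be the trapezoid spanned by these faces. By \eqref{lim}, for almost every $z$,
\[
\frac{b'}b\ge\frac{\vartheta m}{2b}\Big(\frac1{l_+}+\frac1{l_-}\Big)\ge\frac{\vartheta m}{|T_z|}=\frac\vartheta z\,\frac{|L_z|}{|T_z|}.
\]
Since $b\le C\sqrt z$, it follows that $\vartheta=1/2$ and that $|T_z|/|L_z|\to1$ along a sequence $z\to\infty$. Along a subsequence, $L_z/\sqrt z$ converges to a trapezoid or triangle $T$. As $\partial_z^-S\le S/z\le Cz^{-1/2}$, \eqref{lim} gives $\mu\le Cr_T$. So $\mu$ is carried by $\pm e$ and two other directions, which must be opposite because $\mu$ is even. This is \eqref{scc}.
\end{proof}

\begin{remark}
If $\psi(\cdot,0)=c\,\phi(\cdot,0)$, then \eqref{shr} is solved by $\sqrt{2c}$ times the Wulff shape of $\xi=\phi(\cdot,0)$. We obtain a bowl with
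\[
u(x)=\frac{\xi^0(x)^2}{2c}+o(|x|^2),
\]
where $\xi^0$ is the dual norm of $\xi$. This covers the natural mobility $\psi=\phi$ for every norm on $\R^3$. It also covers \eqref{cil}, and recovers the existence and asymptotics of \cite[Theorem 4.3]{ckn} for $N=2$.
\end{remark}

\begin{remark}
Let $\phi=|x_1|+|x_2|+|z|$. If $\psi=\phi$, every rectangle $[-a,a]\times[-2/a,2/a]$ solves \eqref{shr}. So there is a continuum of different bowls, and Theorem \ref{unique} does not extend to crystalline anisotropies. If instead $\psi=2|x_1|+|x_2|+|z|$, then $\mu(\{\pm e_1\})=2m/3$, and no limit translator grows quadratically.
\end{remark}

\begin{remark}\label{high}
Let $N\ge3$ and let $\psi=\phi$ be any norm. Take smooth regular norms $\psi_j=\phi_j\to\phi$ and restrict them to $\mathrm{span}(e_1,e_2,e_{N+1})$. By Lemma \ref{down}(b), the corresponding normalized bowls subconverge. Regarded as functions on $\R^N$, they solve \eqref{trans} for $(\phi_j,\psi_j)$. So an entire convex limit translator exists for the natural mobility in every dimension $N\ge2$. For $N\ge3$ and a general nonsmooth norm, we do not know whether a coercive one exists.
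\end{remark}

\end{document}
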